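\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}

\numberwithin{equation}{section}

\def\Dbar{{\hbox{D\kern-.8em\raise.15ex\hbox{--}\kern.35em}}}
\def\bR{{\mathbb R}}
\def\bC{{\mathbb C}}
\def\bH{{\mathbb H}}
\def\pO{{\mathcal O}}
\def\Ort{{\rm O}}
\def\Sp{{\rm Sp}}
\def\qi{{\bf i}}
\def\qj{{\bf j}}
\def\qk{{\bf k}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\spn}{span}

\begin{document}

\title[Quaternionic Hadamard matrices of order four]
{On quaternionic Hadamard matrices of order four}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Chterental and \Dbar okovi\'c that every quaternionic Hadamard matrix of order $4$ is equivalent to a member of their special or generic family. We show that every such matrix is equivalent to the table of commutators of two orthonormal frames of pure quaternions. The proof needs no case distinctions and no computer. It also shows that the generic family alone suffices. As a consequence, the equivalence classes correspond to the $3$ by $3$ orthostochastic matrices up to permutations of rows and columns.
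\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $\bH$ be the algebra of real quaternions, and let $\Ort(n)$ and $\Sp(n)$ be the groups of real orthogonal and of quaternionic unitary (symplectic) matrices. A matrix $H\in M_n(\bH)$ is {\em Hadamard} if its entries are unit quaternions and $H^*H=nI_n$; then also $HH^*=nI_n$. Two such matrices are {\em equivalent} if we can pass from one to the other by permuting rows and columns, multiplying rows on the left by unit quaternions, and multiplying columns on the right by unit quaternions. In particular, applying one conjugation $q\mapsto pq\bar p$, $|p|=1$, to all entries gives an equivalent matrix. Every class contains a {\em dephased} matrix, whose first row and column consist of ones. Each other row and column of a dephased Hadamard matrix has sum zero.

We use the Euclidean inner product $\langle p,q\rangle=\re(p\bar q)$ on $\bH$, which is preserved by left and right multiplication by unit quaternions. All spans are real. A quaternion is {\em pure} if its real part is zero, and every rotation of the space of pure quaternions is given by a conjugation. By a {\em frame} we mean an orthonormal basis $u=(u_1,u_2,u_3)$ of this space, and we always put $u_0=1$. Two distinct members of a frame anticommute, and their product is the third member up to sign.

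Chterental and \Dbar okovi\'c \cite{CD} determined the quaternionic Hadamard matrices of order $n\le4$. For $n\le3$ this is immediate. The zero sums force all entries of a dephased matrix into $\spn\{1,a\}$ for a single quaternion $a$, so a conjugation makes the matrix complex, and it is then equivalent to the Fourier matrix. For $n=4$ they constructed a special family with two parameters and a generic family with three, and proved that these meet every equivalence class \cite[Theorem 4.6]{CD}. Their proof solves the orthogonality equations for the entries, in two cases according to whether a real entry occurs outside the first row and column. That the families are Hadamard \cite[Theorem 4.1]{CD} was checked with Maple. The families have since been used to construct mutually unbiased measurements \cite{FKN}, and the classification is quoted in its original form in the work \cite{HW,BBCN} on higher orders. We know of no other proof of it. The remaining topics of \cite{CD}, such as mutually unbiased bases, are not treated here.

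In section \ref{hadamard} we attach a Hadamard matrix $H(u,v)$ to each pair of frames and prove that every class of order $4$ arises in this way. Multiplication by a real Hadamard matrix reduces the problem to a lemma on $\Sp(3)$, and the lemma follows from the spectral theorem for real symmetric matrices. In section \ref{families} we recognize both families as instances of $H(u,v)$. This gives the two theorems of \cite{CD}, and shows that the special family may be omitted from the classification. Section \ref{ortho}, which is not needed for these results, decides when two Hadamard matrices of order $4$ are equivalent.

The form of $H(u,v)$ was suggested by the squares which appear in the generic family of \cite{CD}. Up to equivalence, $H(u,v)$ is the array with $(r,t)$ entry $e_tqe_r$, where $(e_0,e_1,e_2,e_3)=(1,\qi,\qj,\qk)$ and $|q|=1$. This array is known from the Pauli model of the quantum permutation group on four points, due to Banica and Moroianu \cite{BM}; see also \cite{BC}. We use no results from the papers cited.

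\section{Quaternion Hadamard Matrices}\label{hadamard}

We label the rows and columns of $4$ by $4$ matrices by $0,1,2,3$, and those of $3$ by $3$ matrices by $1,2,3$. For frames $u$ and $v$ let
\[
H(u,v)=\big[\,u_rv_t\bar u_r\bar v_t\,\big]_{r,t=0}^3=
\begin{bmatrix}
1&1&1&1\\
1&(u_1v_1)^2&(u_1v_2)^2&(u_1v_3)^2\\
1&(u_2v_1)^2&(u_2v_2)^2&(u_2v_3)^2\\
1&(u_3v_1)^2&(u_3v_2)^2&(u_3v_3)^2
\end{bmatrix}.
\]
Changing the sign of a member of either frame does not affect this matrix. Permuting the members of a frame, or conjugating both frames by the same unit quaternion, gives an equivalent matrix.

The commutation rules in a frame can be written as
\begin{equation}\label{signs}
u_ru_s\bar u_r=E_{rs}u_s,\qquad
E=\begin{bmatrix}
1&1&1&1\\
1&1&-1&-1\\
1&-1&1&-1\\
1&-1&-1&1
\end{bmatrix}.
\end{equation}
Note that $E$ is symmetric and $E^2=4I_4$.

\begin{proposition}\label{ishad}
The matrices $H(u,v)$ are Hadamard.
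\end{proposition}
\begin{proof}
Summing (\ref{signs}) over $r$ and using linearity gives the standard identity $\sum_r u_rq\bar u_r=4\re q$ for $q\in\bH$. Hence the $(s,t)$ entry of $H(u,v)^*H(u,v)$ is
\[
v_s\Big(\sum_{r=0}^3u_r\bar v_sv_t\bar u_r\Big)\bar v_t
=4\langle v_s,v_t\rangle\,v_s\bar v_t=4\delta_{st}.\qedhere
\]
\end{proof}

The converse rests on the following lemma.

\begin{lemma}\label{key}
Suppose that in each column of $M=[m_{rt}]\in\Sp(3)$ the three entries are pairwise orthogonal. Then $M=URC$, where $U=\diag(u_1,u_2,u_3)$ for a frame $u$, $R\in\Ort(3)$, and $C\in\Sp(3)$ is diagonal.
\end{lemma}
\begin{proof}
Let $\Lambda=\diag(1,2,3)$ and consider the Hermitian matrix $X=[x_{rs}]=M\Lambda M^*$. By hypothesis $m_{rt}\bar m_{st}$ is pure for $r\ne s$. Therefore both $X$ and $X^2=M\Lambda^2M^*$ have pure off-diagonal entries. For $\{r,s,t\}=\{1,2,3\}$ we have
\[
(X^2)_{rs}=(x_{rr}+x_{ss})x_{rs}+x_{rt}\bar x_{st},
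\]
where $x_{rr}$ and $x_{ss}$ are real. Taking real parts gives $\langle x_{rt},x_{st}\rangle=0$. Thus $x_{23}$, $x_{31}$, $x_{12}$ are pairwise orthogonal pure quaternions, some of which may be zero. Choose a frame $u$ such that they are real multiples of $u_1$, $u_2$, $u_3$ respectively. Since $\bar u_ru_tu_s=\pm1$, the Hermitian matrix $S=U^*XU$ is real.

The symplectic matrix $N=U^*M$ satisfies $SN=N\Lambda$. So the real matrix $S-tI_3$ annihilates column $t$ of $N$, and is singular, for $t=1,2,3$. By the spectral theorem $S=R\Lambda R^T$ with $R\in\Ort(3)$. Then $C=R^TN$ commutes with $\Lambda$ and is therefore diagonal, and $M=UN=URC$.
\end{proof}

\begin{theorem}\label{frames}
Every quaternionic Hadamard matrix of order $4$ has the form $D_1H(u,v)D_2$ for some frames $u,v$ and diagonal matrices $D_1,D_2\in\Sp(4)$.
\end{theorem}
\begin{proof}
Let $H=[h_{rt}]$ be such a matrix, with its rows rescaled so that column $0$ consists of ones. The matrix $\frac14EH$ is symplectic and its column $0$ is $[1,0,0,0]^T$. It therefore equals $[1]\oplus M$ for some $M=[m_{st}]\in\Sp(3)$. Hence $H=E([1]\oplus M)$, that is,
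\begin{equation}\label{expand}
h_{rt}=\sum_{s=1}^3E_{rs}m_{st},\qquad 0\le r\le3,\quad 1\le t\le3.
\end{equation}
For $\{r,s,s'\}=\{1,2,3\}$ we have $h_{0t}=m_{rt}+(m_{st}+m_{s't})$ and $h_{rt}=m_{rt}-(m_{st}+m_{s't})$. As the columns of $M$ have norm $1$, the parallelogram law gives
\[
2=|h_{0t}|^2+|h_{rt}|^2=2|m_{rt}|^2+2|m_{st}+m_{s't}|^2=2+4\langle m_{st},m_{s't}\rangle .
\]
So Lemma \ref{key} applies, and $m_{st}=u_sR_{st}c_t$ with $u$ a frame, $R\in\Ort(3)$ and $|c_t|=1$. The quaternions $v_t=\sum_{s=1}^3R_{st}u_s$ form a second frame, and by (\ref{signs}) equation (\ref{expand}) becomes $h_{rt}=u_rv_t\bar u_rc_t$. Multiplying column $t$ on the right by $\bar c_t\bar v_t$ for $t=1,2,3$, we obtain $H(u,v)$.
\end{proof}

\section{Special and Generic Families}\label{families}

We recall the two families of \cite{CD}. The {\em special family} is parametrized by unit quaternions $a\in\spn\{1,\qi\}$ and $b\in\spn\{1,\qj\}$. Its members are
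\[
\begin{bmatrix}
1&1&1&1\\
1&-1&b&-b\\
1&a&-\frac12(1+a+b-ab)&-\frac12(1+a-b+ab)\\[2pt]
1&-a&-\frac12(1-a+b+ab)&-\frac12(1-a-b-ab)
\end{bmatrix}.
\]
The {\em generic family} is parametrized by unit quaternions $x\in\spn\{\qi,\qj\}$ and $a=a_1+a_2\qi+a_3\qj\ne-1$. Put $\hat a=a_1+a_2\qi$ and
\begin{equation}\label{ab}
\alpha=\frac{1+a}{|1+a|},\qquad \beta=\frac{1+\hat a}{|1+\hat a|}\,\qi .
\end{equation}
Then $\alpha^2=a$, because $(1+a)^2=a|1+a|^2$. With $b=\beta^2$, $c=(x\alpha)^2$ and $d=(x\beta)^2$, the members of this family are
\[
\begin{bmatrix}
1&1&1&1\\
1&a&b&-1-a-b\\
1&c&d&-1-c-d\\
1&-1-a-c&-1-b-d&1+a+b+c+d
\end{bmatrix}.
\]

In both families, as in $H(u,v)$, the last three rows and columns have sum zero. To identify a member with $H(u,v)$ it is therefore enough to compare the four central entries. These involve only $u_1,u_2,v_1,v_2$, and any orthonormal pair of pure quaternions extends to a frame.

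\begin{theorem}\label{famhad}
Every member of either family has the form $H(u,v)$, and so is Hadamard.
\end{theorem}
\begin{proof}
In the generic family $\qk,\alpha,\beta$ are orthonormal, and so are $1,\qk,x$. Hence
\[
(u_1,u_2)=(\qk,x\qk),\qquad (v_1,v_2)=(-\qk\alpha,-\qk\beta)
\]
are orthonormal pairs of pure quaternions. They satisfy
\begin{equation}\label{products}
u_1v_1=\alpha,\quad u_1v_2=\beta,\quad u_2v_1=x\alpha,\quad u_2v_2=x\beta,
\end{equation}
and the squares of these products are $a,b,c,d$.

In the special family write $a=p^2$ and $b=q^2$ with $p\in\spn\{1,\qi\}$ and $q\in\spn\{1,\qj\}$, and take the orthonormal pairs
\[
(u_1,u_2)=(\qi,-p\,\qj),\qquad (v_1,v_2)=(\qj,-\qi q).
\]
Then $(u_1v_1)^2=-1$, $(u_1v_2)^2=b$ and $(u_2v_1)^2=a$. For the last entry we use $\qk p=\bar p\,\qk$, $\qk q=\bar q\,\qk$ and $\qj\bar p=p\,\qj$. Since $\bar q+q\in\bR$ and $\bar q-q\in\bR\qj$, we get
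\begin{align*}
(u_2v_2)^2=(p\,\qk q)^2=-p\bar q\bar pq
&=-\tfrac12\big((\bar q+q)+a(\bar q-q)\big)q\\
&=-\tfrac12(1+a+b-ab).\qedhere
\end{align*}
\end{proof}

The next theorem contains \cite[Theorem 4.6]{CD}.

\begin{theorem}\label{main}
Every quaternionic Hadamard matrix of order $4$ is equivalent to a member of the generic family.
\end{theorem}
\begin{proof}
By Theorem \ref{frames} it suffices to treat $H(u,v)$. Since $u_1$ is not orthogonal to all of $v_1,v_2,v_3$, after a permutation and a sign change of these we may assume that $\re(u_1v_1)>0$. Put $\alpha=u_1v_1$, $\beta=u_1v_2$ and $x=u_2\bar u_1=\pm u_3$, so that (\ref{products}) holds. The quaternions $u_1,\alpha,\beta$ are orthonormal, because $1,v_1,v_2$ are. After a conjugation we may thus assume that $u_1=\qk$ and $\beta\in\bC$. Then $x\in\spn\{\qi,\qj\}$ and $\alpha\in\spn\{1,\qi,\qj\}$.

Let $a=\alpha^2$. From $1+a=2\re(\alpha)\alpha$ we see that $a\in\spn\{1,\qi,\qj\}$, that $a\ne-1$, and that $\alpha$ is given by (\ref{ab}). The unit complex number $\beta$ is orthogonal to $1+a$, hence to the nonzero complex number $1+\hat a$. So $\beta$ is also given by (\ref{ab}), up to a sign which disappears on squaring. By (\ref{products}), $H(u,v)$ is the member of the generic family with parameters $a$ and $x$.
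\end{proof}

\section{Orthostochastic Matrices}\label{ortho}

Let $\pO_3$ be the set of $3$ by $3$ {\em orthostochastic} matrices, i.e., the matrices $[R_{kl}^2]$ with $R\in\Ort(3)$. To a dephased Hadamard matrix $H=[h_{rt}]$ of order $4$ we attach the real matrix
\[
B(H)=\Big[\,\tfrac12(1+\re h_{kl})\,\Big]_{k,l=1}^3 .
\]
Since $\re(q^2)=2(\re q)^2-1$ for $|q|=1$, we have
\begin{equation}\label{BR}
B(H(u,v))=[R_{kl}^2],\qquad R=[\langle u_k,v_l\rangle]\in\Ort(3).
\end{equation}

\begin{theorem}\label{classes}
The image of the map $B$ is $\pO_3$. Two dephased Hadamard matrices $H$ and $H'$ of order $4$ are equivalent if and only if $B(H)$ and $B(H')$ differ by permutations of rows and columns.
\end{theorem}
\begin{proof}
For $r\ne r'$ and $t\ne t'$ the number
\begin{equation}\label{tau}
\tau(r,r';t,t')=\re\big(h_{rt}\bar h_{r't}h_{r't'}\bar h_{rt'}\big)
\end{equation}
is unchanged when $H$ is multiplied on either side by a diagonal symplectic matrix. If $H$ is dephased then $\tau(0,k;0,l)=\re h_{kl}$. By Theorem \ref{frames} we may therefore assume that $H=H(u,v)$ and $H'=H(u',v')$. Every $R\in\Ort(3)$ occurs in (\ref{BR}), and the first assertion follows.

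To compute (\ref{tau}) we may replace $h_{rt}$ by $v_t\bar u_r$. We find $\re(pq\bar p\bar q)$, where $p=\bar u_ru_{r'}$ and $q=\bar v_tv_{t'}$. Here $p=\pm u_k$, where $\{r,r'\}$ is $\{0,k\}$ or its complement, and similarly $q=\pm v_l$. Thus $\tau(r,r';t,t')=\re h_{kl}$. In this way the rows of $B(H)$ are labelled by the three partitions of the rows of $H$ into two pairs, and likewise for the columns. A permutation of the rows or columns of $H$ permutes these partitions. This proves that the condition is necessary.

For the converse, let $R$ and $R'$ be the matrices attached to $H$ and $H'$ by (\ref{BR}). After permuting the members of the frames we may assume that $|R_{kl}|=|R'_{kl}|$ for all $k,l$. We are free to negate rows and columns of $R'$, as this only changes signs in $u'$ and $v'$. The numbers $y_l=R_{1l}R_{2l}$ have sum zero, so $2y_1y_2=y_3^2-y_1^2-y_2^2$, and similarly for the other products. Hence they are determined by their squares up to a common sign. After negating the second row of $R'$ if necessary, we have $R'_{1l}R'_{2l}=R_{1l}R_{2l}$, and so $(R'_{1l},R'_{2l})=\pm(R_{1l},R_{2l})$, for each $l$. By negating columns we make the first two rows of $R$ and $R'$ agree. The third rows then agree up to sign, so we may assume that $R'=R$.

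Replacing $(u',v')$ by $(-u',-v')$ if necessary, we may also assume that $u$ and $u'$ have the same orientation. A conjugation then takes $u$ to $u'$. Since $R=R'$ it takes $v$ to $v'$, and hence $H$ to $H'$.
\end{proof}

\section{Open Problems}\label{openp}

Our argument depends on the real Hadamard matrix $E$ and on the fact that a frame has three members. It does not apply to orders $5$ and $6$, whose classification is posed as a problem in \cite{CD}. Theorem \ref{classes} suggests a more limited question.

\begin{problem}
For which $n\ge5$ do the numbers (\ref{tau}) determine a quaternionic Hadamard matrix of order $n$ up to equivalence?
\end{problem}

\end{document}
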